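\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Hypothesis}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{Example}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SU}{\mathrm{SU}}

\begin{document}

\title[Free actions on Calabi--Yau varieties]{Finite groups acting freely on Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finite $p$-groups which act freely on Calabi--Yau varieties of characteristic $p$. In every characteristic, we determine the finite groups which act freely on Calabi--Yau complete intersections of dimension at least three in projective space.
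\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Every finite group acts freely on some smooth complete intersection, by a construction of Serre \cite{Serre} which uses equations of large degree. It is an open problem to say which groups remain when the variety is required to be Calabi--Yau. By this we mean that the variety $X$ is smooth, connected and projective, that $\omega_X$ is trivial, and that $H^i(X,\O_X)=0$ for $0<i<\dim X$. Most work on the problem concerns complex threefolds. Beauville \cite{BeaQ} found a free action of the quaternion group of order $8$, and Borisov and Hua \cite{BH} found free actions of non-abelian groups of order $64$. Hua \cite{Hua} classified the free actions on intersections of four quadrics in $\PP^7$, and Braun \cite{Braun} carried out a computer classification for complete intersection threefolds in products of projective spaces.

In this paper we allow the dimension to be arbitrary, and we solve the problem in two settings. The first is that of $p$-groups acting on arbitrary Calabi--Yau varieties of characteristic $p$. The second is that of arbitrary finite groups acting on Calabi--Yau complete intersections in projective space, in any characteristic. We do not solve the problem for arbitrary complex Calabi--Yau manifolds (see Example \ref{ex:limits}).

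The paper is organized as follows. Let $k$ be an algebraically closed field of characteristic $p\ge 0$. In Section \ref{s:sphere} we use the fact that the cohomology of the structure sheaf of a Calabi--Yau variety looks like the cohomology of a sphere. When $p>0$, a free action of a $p$-group $G$ on such a variety of dimension $n$ gives an exact sequence
$$0\to k\to P_0\to\cdots\to P_n\to k\to 0$$
in which the $P_i$ are projective $k[G]$-modules. As for spheres, this forces $G$ to be cyclic or generalized quaternion.

In Section \ref{s:ci} we turn to complete intersections of dimension at least three. Our main result is Theorem \ref{thm:main}. It says that a non-trivial finite group $G$ acts freely on some Calabi--Yau complete intersection of this kind if and only if one of the following holds:
\begin{enumerate}
\item[a.] $G$ is an $\ell$-group for a prime $\ell\ne p$, and its elements of order $\ell$ commute with each other;
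\item[b.] $p>0$, and $G$ is a cyclic or generalized quaternion $p$-group.
\end{enumerate}
In particular, the restriction of Section \ref{s:sphere} is the only one for $p$-groups. The $p$-groups which act freely on Calabi--Yau varieties of characteristic $p$ are thus exactly those which act freely on spheres (Corollary \ref{cor:spaceform}).

The three propositions behind Theorem \ref{thm:main} are proved in Section \ref{s:proofs}. The main difficulty is to find smooth examples. The Calabi--Yau condition leaves no room to raise the degree of the equations, and in low degree equivariant equations do not separate the points of an orbit, so Bertini's theorem does not apply. In case (a) we get around this with a determinantal argument. In case (b) we use an inequality for products of translation invariant spaces of functions on $G$.

The last section gives examples. We show there that every finite group of prime power order is a quotient of the fundamental group of a complex projective manifold with holonomy $\SU(n)$. Hence there is no bound on the derived length of such fundamental groups.

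\section{Varieties with the coherent cohomology of a sphere}
\label{s:sphere}

Let $k$ be an algebraically closed field of characteristic $p\ge0$. An action of a finite group on a variety over $k$ is called free if no element other than the identity fixes a closed point. In this section we make the following assumption.

\begin{Hypothesis}
\label{hyp:cy}
The variety $X$ is a Calabi--Yau variety over $k$ of dimension $n\ge1$, and $G$ is a finite group acting freely on $X$ over $k$.
\end{Hypothesis}

The spaces $H^0(X,\O_X)$ and $H^n(X,\O_X)$ then have dimension one. The next lemma is \cite[Lemma 2.2]{CCET}, where it is stated over the algebraic closure of a finite field. We recall the argument, which works over any $k$.

\begin{lemma}
\label{lem:perfect}
There is an exact sequence of $k[G]$-modules
\begin{equation}
\label{eq:perfect}
0\to H^0(X,\O_X)\to P_0\to\cdots\to P_n\to H^n(X,\O_X)\to0
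\end{equation}
in which each $P_i$ is finitely generated and projective.
\end{lemma}

\begin{proof}
The morphism $X\to X/G$ is an \'etale Galois cover of projective varieties. For such a cover, Nakajima \cite{Nak} proved that there is a bounded complex of finitely generated projective $k[G]$-modules whose cohomology modules are the $H^i(X,\O_X)$. Projective $k[G]$-modules are also injective. So if the complex extends above degree $n$, its last differential is a split surjection, and if it extends below degree $0$, its first differential is a split injection. Removing acyclic summands one at a time gives a complex concentrated in degrees $0,\ldots,n$.
\end{proof}

We can now apply the classical argument for free actions on spheres \cite[\S XVI.9]{CE}.

\begin{thm}
\label{thm:periodic}
If $p>0$, the Sylow $p$-subgroups of $G$ are cyclic or generalized quaternion.
\end{thm}

\begin{proof}
Suppose that $G$ has a subgroup $E\cong(\Z/p)^2$. A one-dimensional $k[E]$-module is trivial, so dimension shifting along (\ref{eq:perfect}) gives $H^1(E,k)\cong H^{n+2}(E,k)$. This is impossible, since $H^i(E,k)$ has dimension $i+1$.

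A non-trivial Sylow $p$-subgroup has a central subgroup $C$ of order $p$. It has no other subgroup of order $p$, since such a subgroup would generate a copy of $(\Z/p)^2$ together with $C$. Finally, a non-trivial $p$-group has a unique subgroup of order $p$ if and only if it is cyclic or generalized quaternion \cite[\S IV.4]{Brown}.
\end{proof}

For the applications over $\mathbb{C}$ we record a standard fact.

\begin{lemma}
\label{lem:holonomy}
Suppose that $k=\mathbb{C}$, that $X$ is simply connected, and that $n\ge3$ is odd. Then $Y=X/G$ is a projective manifold with trivial canonical bundle and fundamental group $G$, and its Ricci-flat K\"ahler metrics have holonomy $\SU(n)$.
\end{lemma}

\begin{proof}
We have $\chi(\O_Y)=\chi(\O_X)/|G|=0$ and $H^i(Y,\O_Y)=H^i(X,\O_X)^G$. Hence $G$ acts trivially on $H^n(X,\O_X)$, and by duality it fixes the holomorphic $n$-forms on $X$. So $\omega_Y$ is trivial and the holonomy group of $Y$ is contained in $\SU(n)$. It contains the holonomy group of $X$. The latter is $\SU(n)$ by \cite[\S3]{Bea}, because $X$ is simply connected and has no non-zero holomorphic $i$-forms for $0<i<n$.
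\end{proof}

\section{Free actions arising from complete intersections}
\label{s:ci}

We write $\PP(V)$ for the space of lines in a $k$-vector space $V$. From now on we consider Calabi--Yau varieties of the following kind.

\begin{Hypothesis}
\label{hyp:ci}
The variety $X\subset\PP(V)$ is a smooth complete intersection of $c$ hypersurfaces of degrees $d_1,\ldots,d_c\ge2$. With $N=\dim V$, we have
\begin{enumerate}
\item[a.] $d_1+\cdots+d_c=N$;
\item[b.] $n=\dim X=N-c-1\ge3$.
\end{enumerate}
\end{Hypothesis}

Such an $X$ is Calabi--Yau, by adjunction and the Koszul resolution. Its homogeneous ideal $I$ is minimally generated by the $c$ equations, and $H^0(X,\O_X(1))=V^*$. By the Grothendieck--Lefschetz theorems \cite[Expos\'e XII]{SGA2}, $X$ is simply connected and $\mathrm{Pic}(X)$ is generated by $\O_X(1)$. Therefore each automorphism of $X$ is induced by a unique element of $\PGL(V)$, and a group acting freely on $X$ is the fundamental group of the quotient.

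\begin{Example}
\label{ex:known}
Beauville's example \cite{BeaQ} is an intersection of four quadrics in the projective space of the regular representation of the quaternion group. For $p\ge5$, Cassou-Nogu\`es, Chinburg, Erez and Taylor \cite[Theorem 5.1]{CCET} give a hypersurface of degree $p$ in $\PP(k[\Z/p])$ which satisfies Hypothesis \ref{hyp:ci} and on which $\Z/p$ acts freely. As in these two examples, our varieties will be built from the regular representation.
\end{Example}

The classification rests on three propositions. The first gives necessary conditions, and the other two give existence.

\begin{prop}
\label{prop:necessary}
Suppose that a finite group $G$ acts freely on a variety $X$ satisfying Hypothesis \ref{hyp:ci}, and that $|G|$ is divisible by a prime $\ell\ne p$. Then $d_1=\cdots=d_c=\ell$, the group $G$ is an $\ell$-group, and any two elements of order $\ell$ in $G$ commute.
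\end{prop}

\begin{prop}
\label{prop:tame}
Let $\ell\ne p$ be a prime, and let $G$ be a non-trivial finite $\ell$-group in which any two elements of order $\ell$ commute. Let $m$ be an integer with $m|G|(1-1/\ell)\ge4$. Then $G$ acts freely on a smooth complete intersection of $m|G|/\ell$ hypersurfaces of degree $\ell$ in $\PP^{m|G|-1}_k$.
\end{prop}

\begin{prop}
\label{prop:wild}
Suppose that $p>0$, and let $G$ be a finite $p$-group with exactly one subgroup of order $p$. Let $m>2|G|^2$ be an integer. Then $G$ acts freely on a smooth complete intersection of $m|G|/p$ hypersurfaces of degree $p$ in $\PP^{m|G|-1}_k$.
\end{prop}

We postpone the proofs to Section \ref{s:proofs} and first draw the consequences.

\begin{thm}
\label{thm:main}
A non-trivial finite group $G$ acts freely on some variety over $k$ satisfying Hypothesis \ref{hyp:ci} if and only if one of the following holds.
\begin{enumerate}
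\item[a.] $G$ is an $\ell$-group for a prime $\ell\ne p$, and any two elements of order $\ell$ in $G$ commute.
\item[b.] $p>0$, and $G$ is a cyclic or generalized quaternion $p$-group.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $G$ acts freely on such a variety. If $|G|$ has a prime divisor other than $p$, then (a) holds by Proposition \ref{prop:necessary}. Otherwise $G$ is a $p$-group, and (b) holds by Theorem \ref{thm:periodic}. Conversely, the varieties in Propositions \ref{prop:tame} and \ref{prop:wild} satisfy Hypothesis \ref{hyp:ci}.
\end{proof}

For $p$-groups in characteristic $p$, the restriction to complete intersections can be dropped.

\begin{cor}
\label{cor:spaceform}
Suppose that $p>0$, and let $G$ be a non-trivial finite $p$-group. The following are equivalent.
\begin{enumerate}
\item[i)] $G$ is cyclic or generalized quaternion.
\item[ii)] $G$ acts freely on a simply connected Calabi--Yau variety over $k$.
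\item[iii)] $G$ is a Sylow $p$-subgroup of a finite group which acts freely on a Calabi--Yau variety over $k$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{thm:main} shows that (i) implies (ii), and (ii) clearly implies (iii). Theorem \ref{thm:periodic} shows that (iii) implies (i).
\end{proof}

\begin{cor}
\label{cor:complex}
Let $\ell$ be a prime, and let $G$ be a non-trivial finite $\ell$-group in which any two elements of order $\ell$ commute. For infinitely many $n$, the group $G$ is the fundamental group of a complex projective $n$-fold with holonomy $\SU(n)$.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:tame} over $\mathbb{C}$ with $m\ge4$ even. The dimension $n=m|G|(1-1/\ell)-1$ is odd and at least $3$. The complete intersection is simply connected by the Lefschetz theorem, so Lemma \ref{lem:holonomy} applies.
\end{proof}

\section{Proof of Propositions \ref{prop:necessary}, \ref{prop:tame} and \ref{prop:wild}}
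\label{s:proofs}

For a prime $\ell\ne p$, we write $\mu_\ell$ for the group of $\ell$-th roots of unity in $k$.

\subsection{Proof of Proposition \ref{prop:necessary}}

We regard $G$ as a subgroup of $\PGL(V)$. Since $k$ is algebraically closed, an element $g\in G$ of order $r$ has a lift $\tilde g\in\GL(V)$ with $\tilde g^r=1$. We begin with a single element.

\begin{lemma}
\label{lem:tight}
Let $g\in G$ have prime order $\ell\ne p$, and let $\tilde g$ be a lift with $\tilde g^\ell=1$. Then $d_i=\ell$ for all $i$, and $\tilde g$ fixes every element of the degree $\ell$ part $I_\ell$ of $I$.
\end{lemma}

\begin{proof}
The operator $\tilde g$ is diagonalizable and preserves $I$. We can therefore choose minimal homogeneous generators $f_1,\ldots,f_c$ of $I$, of degrees $d_1,\ldots,d_c$, with $f_i(\tilde gv)=u_if_i(v)$ for some scalars $u_i$. For $\zeta\in\mu_\ell$, let $V_\zeta$ be the $\zeta$-eigenspace of $\tilde g$. Let $e_i$ be the number of $\zeta$ for which $f_i$ does not vanish identically on $V_\zeta$. For each such $\zeta$ we have $u_i=\zeta^{d_i}$. Hence
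\begin{equation}
\label{eq:ei}
e_i\le1<d_i\quad\text{if }\ell\nmid d_i,\qquad e_i\le\ell\le d_i\quad\text{if }\ell\mid d_i.
\end{equation}
Since $g$ has no fixed point on $X$, we have $X\cap\PP(V_\zeta)=\emptyset$. So at least $\dim V_\zeta$ of the $f_i$ are non-zero on $V_\zeta$. Summing over $\zeta$ gives
$$N\le\sum_ie_i\le\sum_id_i=N.$$
Thus $e_i=d_i$ for all $i$, and (\ref{eq:ei}) forces $d_i=\ell$. As $e_i>0$, we get $u_i=1$. The $f_i$ span $I_\ell$, so the lemma follows.
\end{proof}

By the lemma, $\ell$ is the only prime other than $p$ which divides $|G|$. Suppose that $p>0$ and that $G$ has an element $g$ of order $p$. A lift with $\tilde g^p=1$ linearizes $\O_X(1)$, so this line bundle descends along the \'etale cover $X\to X/\langle g\rangle$ of degree $p$. Then $p$ divides $\deg X=\ell^c$, which is absurd. (Divisibility arguments of this kind are developed in \cite{BK}.) Hence $G$ is an $\ell$-group.

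Let $\tilde H$ be the group of those $t\in\GL(V)$ which fix every element of $I_\ell$ and whose image in $\PGL(V)$ lies in $G$. The scalars in $\tilde H$ form the group $\mu_\ell$, so $\tilde H$ is a finite $\ell$-group. By Lemma \ref{lem:tight}, its image $H\subset G$ contains all the elements of order $\ell$. It remains to prove that $H$ is abelian.

We first show that $\tilde H$ has exponent $\ell$. Let $t\in\tilde H$ be non-scalar, and let $v$ be an eigenvector of $t$ with eigenvalue $\zeta$. The point $[v]$ is not on $X$, so $f(v)\ne0$ for some $f\in I_\ell$. The equalities $f(v)=f(tv)=\zeta^\ell f(v)$ give $\zeta^\ell=1$. Since $t$ is diagonalizable, $t^\ell=1$.

Suppose that $H$ is not abelian. Take a non-central element of the second centre of $H$, together with an element which does not commute with it. Their commutator $z$ is central and non-trivial. As $H$ has exponent $\ell$, the two elements generate a non-abelian group $E$ of order $\ell^3$ with centre $\langle z\rangle$. Writing $\tilde x$ for a lift of $x$ to $\tilde H$, we have a homomorphism
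$$E\to\mu_\ell,\qquad x\mapsto[\tilde x,\tilde z].$$
Its kernel contains an element $a\notin\langle z\rangle$. The group $B=\langle a,z\rangle\cong(\Z/\ell)^2$ is normal in $E$, and its inverse image $\tilde B$ in $\tilde H$ is abelian.

Choose $g\in E$ which does not commute with $a$. Then $\tilde g$ normalizes $\tilde B$ without centralizing it, so it permutes the common eigenspaces of $\tilde B$ non-trivially. We can thus find a common eigenvector $e$ such that $\tilde B$ acts on $e$ and on $e'=\tilde ge$ by distinct characters $\chi$ and $\chi'$. The ratio $\chi'/\chi$ is a character of $B$ of order $\ell$. Its kernel contains an element $b\ne1$, and $b$ fixes every point of the line $L=\PP(ke+ke')$.

Let $f\in I_\ell$, and write $f(xe+ye')=\sum_{j=0}^\ell\alpha_jx^{\ell-j}y^j$. If $\alpha_j\ne0$, the invariance of $f$ under $\tilde B$ gives $\chi^\ell(\chi'/\chi)^j=1$. Since $\chi^\ell=1$, this means that $j=0$ or $j=\ell$. The invariance of $f$ under $\tilde g$ gives $\alpha_0=f(e)=f(e')=\alpha_\ell$. Therefore
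$$f(xe+ye')=f(e)\,(x^\ell+y^\ell)\qquad\text{for all }f\in I_\ell.$$
The points of $L$ with $x^\ell+y^\ell=0$ thus lie on $X$, and they are fixed by $b$. This contradiction completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:tame}}

We need an elementary lemma. An argument of the same type appears in Arsovski's proof of Snevily's conjecture \cite{Ars}.

\begin{lemma}
\label{lem:det}
Let $M$ be a square matrix whose entries are indeterminates, none of which occurs twice in the same row or in the same column. Then $\det M$ is a non-zero polynomial over $k$.
\end{lemma}

\begin{proof}
We use induction on the size of $M$, the empty determinant being $1$. Suppose that the indeterminate $t$ occurs exactly $r\ge1$ times. Its occurrences lie in $r$ distinct rows and $r$ distinct columns. Up to sign, the coefficient of $t^r$ in $\det M$ is the minor obtained by deleting these rows and columns. This minor is non-zero by induction.
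\end{proof}

By assumption, $A=\{a\in G:a^\ell=1\}$ is a non-trivial elementary abelian normal subgroup of $G$. Put $Q=G/A$, $N=m|G|$ and $c=N/\ell$. Let $V$ be the representation with $V^*=k[G]^m$.

Let $\mathcal{I}$ be the set of pairs $i=(j,\chi)$, where $1\le j\le m$ and $\chi$ is a character of $A$. Let $x_i$ be the idempotent of $k[A]$ attached to $\chi$, placed in the $j$-th copy of $k[G]$, so that $ax_i=\chi(a)x_i$ for $a\in A$. Choose a representative $\dot h\in G$ for each $h\in Q$. The $N$ linear forms
$$x_{i,h}=\dot h\,x_i\qquad(i\in\mathcal{I},\ h\in Q)$$
are coordinates on $V$. They have two properties which we will use.

First, $a\in A$ multiplies $x_{i,h}$ by $\chi(\dot h^{-1}a\dot h)$. If $a\ne1$, each element of $\mu_\ell$ arises in this way from exactly $c$ coordinates. An eigenvector of $a$ in $V$ therefore has at most $c$ non-zero coordinates.

Second, $x_i^\ell$ is fixed by $A$. So $G$ permutes the forms $x_{i,h}^\ell$ through $Q$, by the rule $\gamma\cdot x_{i,h}^\ell=x_{i,\gamma h}^\ell$.

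Let $\mathcal{S}$ be a set with $m|A|/\ell$ elements. Given scalars $\beta_{s,i,u}$ indexed by $\mathcal{S}\times\mathcal{I}\times Q$, we define $c$ forms of degree $\ell$ by
\begin{equation}
\label{eq:fermat}
f_{s,g}=\sum_{i\in\mathcal{I}}\sum_{h\in Q}\beta_{s,i,g^{-1}h}\,x_{i,h}^\ell\qquad(s\in\mathcal{S},\ g\in Q).
\end{equation}
We have $\gamma\cdot f_{s,g}=f_{s,\gamma g}$. Hence $G$ acts on the subscheme $X\subset\PP(V)$ which these forms define.

Let $M$ be the $c\times N$ matrix of coefficients in (\ref{eq:fermat}). If the $\beta_{s,i,u}$ are regarded as indeterminates, none of them occurs twice in a row or in a column of $M$. By Lemma \ref{lem:det}, and because $k$ is infinite, we can choose their values so that every $c\times c$ minor of $M$ is non-zero.

With this choice, any $c$ columns of $M$ are linearly independent. Consequently every point of $X$ has at least $c+1$ non-zero coordinates. The Jacobian matrix of the forms (\ref{eq:fermat}) is $M\cdot\mathrm{diag}(\ell x_{i,h}^{\ell-1})$, so it has rank $c$ at every point of $X$. Thus $X$ is a smooth complete intersection. By the first property above, no non-trivial element of $A$ fixes a point of $X$. Every non-trivial subgroup of $G$ contains such an element, so $G$ acts freely. \qed

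\subsection{Proof of Proposition \ref{prop:wild}}

Let $C=\langle\sigma\rangle$ be the subgroup of order $p$ in $G$. It is central. Put $Q=G/C$, $N=m|G|$ and $c=m|Q|$.

Let $\cA$ be the algebra of functions $G\to k$ under pointwise multiplication. Let $\cB\subset\cA$ be the subalgebra of functions which factor through $Q$. The group $G$ acts on $\cA$ by right translation:
$$(\rho(\delta)u)(\gamma)=u(\gamma\delta).$$
We call a subspace of $\cA$ \emph{stable} if it is preserved by $\rho(G)$. A $p$-group has a non-zero fixed vector in every non-zero representation over $k$. Hence every non-zero stable subspace contains the constant function $1$. For subspaces $M$ and $M'$ of $\cA$, we write $MM'$ for the span of the products $uu'$ with $u\in M$ and $u'\in M'$. We write $M^{\langle j\rangle}$ for the product of $j$ copies of $M$.

The following inequality is the heart of the proof. The way in which equality produces a subalgebra is familiar from linear versions of Kneser's theorem, such as the one in \cite{MZ}.

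\begin{lemma}
\label{lem:product}
Let $F$ and $\Lambda$ be stable subspaces of $\cA$ with $F\not\subset\cB$ and $0\ne\Lambda\subset\cB$. Put $J=\Lambda F^{\langle p-1\rangle}$. Unless $F=\cA$ and $\Lambda=\cB$, we have
\begin{equation}
\label{eq:product}
\dim(F\cap\cB)+\dim J>\dim F+\dim\Lambda.
\end{equation}
\end{lemma}

\begin{proof}
The operator $D=\rho(\sigma)-1$ on $\cA$ is $\cB$-linear and commutes with $\rho(G)$. Its kernel is $\cB$, and $D^p=0$. For a stable subspace $M$, put $M_i=\cB\cap D^iM$. Then $\dim M_i=\dim D^iM-\dim D^{i+1}M$, so
$$M_0\supset M_1\supset\cdots\supset M_{p-1}\qquad\text{and}\qquad\dim M=\sum_{i=0}^{p-1}\dim M_i.$$
The left side of (\ref{eq:product}) minus the right side is therefore
$$(\dim J_0-\dim\Lambda)+\sum_{i=1}^{p-1}(\dim J_i-\dim F_i).$$
Since $1$ lies in both $F$ and $\Lambda$, the space $J$ contains $\Lambda F$, which contains $\Lambda$ and $F$. So each term in parentheses is non-negative. Suppose that (\ref{eq:product}) fails. Then $J_0=\Lambda$, and $J_i=F_i$ for $i\ge1$.

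The stable subspace $DF$ is non-zero, so there is $\xi\in F$ with $D\xi=1$. This means that $\rho(\sigma)\xi=\xi+1$, whence $D^{p-1}(\xi^{p-1})=(p-1)!=-1$. Applying $D^{p-1}$ to $\Lambda\xi^{p-1}\subset J$, we obtain the first inclusion in the chain
$$\Lambda\subset J_{p-1}=F_{p-1}\subset F_0\subset J_0=\Lambda.$$
It follows that $F_i=J_i=\Lambda$ for all $i$. Thus $J=F$, this space has dimension $p\dim\Lambda$, and $\Lambda F=F$. Moreover $\Lambda\Lambda=\Lambda F_0\subset J_0=\Lambda$, so $\Lambda$ is a subalgebra of $\cA$.

A subalgebra of $\cA$ consists of the functions which are constant on the blocks of a partition of $G$. As $\Lambda$ is stable, its partition is invariant under right translation. The blocks are therefore the cosets $H\gamma$ of a subgroup $H$, and $H\supset C$ because $\Lambda\subset\cB$. Let $1_{H\gamma}$ denote the characteristic function of $H\gamma$. The $\Lambda$-module $F$ is the direct sum of the spaces $1_{H\gamma}F$. There are $\dim\Lambda$ of these, and $\rho(G)$ permutes them transitively. Hence $1_HF$ has dimension $p$. It is preserved by $\rho(H)$.

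Suppose that $H\ne C$. Since $C$ is the only subgroup of order $p$, there is an element $\tau\in H$ of order $p^2$, and $\tau^p$ generates $C$. The operator $\rho(\tau)-1$ is nilpotent on the $p$-dimensional space $1_HF$. So $\rho(\tau^p)-1=(\rho(\tau)-1)^p$ vanishes there, and $C$ acts trivially on $1_HF$. This contradicts $D(1_H\xi)=1_H\ne0$. We conclude that $H=C$. Then $\Lambda=\cB$ and $\dim F=|G|$, so $F=\cA$.
\end{proof}

We now describe the family of varieties to be used. Let $V=\cA^{\oplus m}$, with $G$ acting by left translation, so that $(\gamma v)_s(x)=v_s(\gamma^{-1}x)$ for $v=(v_1,\ldots,v_m)$. Let $S=\bigoplus_jS_j$ be the ring of polynomial functions on $V$, with the action $(\gamma f)(v)=f(\gamma^{-1}v)$. The $k[G]$-module $S_1=V^*$ is free on the linear forms $l_s(v)=v_s(1)$. For $v\in V$, define a homomorphism of algebras
$$e_v:S\to\cA,\qquad e_v(f)(\gamma)=f(\gamma^{-1}v).$$
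It satisfies $e_v(\delta f)=\rho(\delta)e_v(f)$ and $e_v(l_s)=v_s$. Hence $F_v=e_v(V^*)$ is the smallest stable subspace containing $v_1,\ldots,v_m$. We have $F_v\subset\cB$ if and only if $v\in V^C$.

Let $W=(S_p)^C$, which is a $k[Q]$-module. It contains the norm $\Nm(l)=\prod_{a\in C}al$ of each linear form $l$. If $e_v(l)\in\cB$, then
\begin{equation}
\label{eq:norm}
e_v(\Nm(l))=e_v(l)^p.
\end{equation}
The $p$-th power map is a semilinear bijection of $\cA$. So (\ref{eq:norm}) gives
\begin{equation}
\label{eq:values}
\dim e_v(W)\ge\dim(F_v\cap\cB).
\end{equation}

For $f=(f_1,\ldots,f_m)\in W^{\oplus m}$, let $X_f\subset\PP(V)$ be the subscheme defined by the $c$ forms $\gamma f_s$, where $\gamma\in Q$ and $1\le s\le m$. It is preserved by $G$. A point $[v]$ lies on $X_f$ if and only if $e_v(f_s)=0$ for all $s$. We will show that $X_f$ has the required properties when $f$ is general.

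Given $\lambda=(\lambda_1,\ldots,\lambda_m)\in\cB^{\oplus m}$, consider the linear combination
$$\Phi_{\lambda,f}=\sum_{s=1}^m\sum_{\gamma\in Q}\lambda_s(\gamma)\,\gamma f_s$$
of the equations of $X_f$. Let $\Lambda_\lambda\subset\cB$ be the smallest stable subspace containing $\lambda_1,\ldots,\lambda_m$. Define a linear subspace of $W^{\oplus m}$ by
$$Z(v,\lambda)=\{f:\ e_v(f_s)=0\text{ for all }s,\ \text{and}\ (d\Phi_{\lambda,f})_v=0\}.$$
Then $[v]$ is a point of $X_f$ at which the Jacobian matrix has rank less than $c$ if and only if $f\in Z(v,\lambda)$ for some $\lambda\ne0$. We need two estimates for the codimension of $Z(v,\lambda)$ in $W^{\oplus m}$. In both we write $W_v=W\cap\ker e_v$.

\begin{lemma}
\label{lem:rough}
Put $J=\Lambda_\lambda F_v^{\langle p-1\rangle}$. Then
$$\mathrm{codim}\,Z(v,\lambda)\ge m\bigl(\dim(F_v\cap\cB)+\dim J\bigr)-|G|^2.$$
\end{lemma}

\begin{proof}
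By (\ref{eq:values}), the subspace $W_v^{\oplus m}$ has codimension at least $m\dim(F_v\cap\cB)$. So it suffices to show that the linear map
$$\theta:W_v^{\oplus m}\to V^*,\qquad f\mapsto(d\Phi_{\lambda,f})_v$$
has rank at least $m\dim J-|G|^2$.

Let $K=V^*\cap\ker e_v$. This is a $k[G]$-submodule of $V^*$ of codimension at most $|G|$. For $u\in\cA$, put $\hat u=\sum_{\gamma\in G}u(\gamma)\gamma\in k[G]$. Fix $l\in K$, $\varphi\in S_{p-1}$ and an index $s$. Let $f$ have $s$-th component $\sum_{a\in C}a(l\varphi)\in W_v$, and let its other components be zero. Then
$$\Phi_{\lambda,f}=\sum_{\gamma\in G}\lambda_s(\gamma)\,(\gamma l)(\gamma\varphi).$$
Every $\gamma l$ vanishes at $v$. The product rule therefore gives
$$\theta(f)=\sum_{\gamma\in G}\lambda_s(\gamma)\,e_v(\varphi)(\gamma)\,\gamma l=\hat u\,l,\qquad\text{where }u=\lambda_s\,e_v(\varphi).$$

The right translates of these functions $u$, for varying $s$ and $\varphi$, span $J$. Replacing $u$ by $\rho(\delta)u$ replaces $\hat u$ by $\hat u\delta^{-1}$, and $\delta^{-1}K=K$. It follows that $\hat J=\{\hat u:u\in J\}$ is a right ideal of $k[G]$, and that the image of $\theta$ contains $\hat JK$. The space $\hat JV^*=\bigoplus_s\hat Jl_s$ has dimension $m\dim J$. If $K'$ is a vector space complement to $K$ in $V^*$, then $\hat JV^*=\hat JK+\hat JK'$, and $\dim\hat JK'\le|G|^2$. Hence $\dim\hat JK\ge m\dim J-|G|^2$.
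\end{proof}

\begin{lemma}
\label{lem:exact}
If $F_v=\cA$ and $\Lambda_\lambda=\cB$, then $\mathrm{codim}\,Z(v,\lambda)\ge c+N-1$.
\end{lemma}

\begin{proof}
Put $r_s=\sum_{\gamma\in Q}\lambda_s(\gamma)\gamma\in k[Q]$, so that $\Phi_{\lambda,f}=\sum_sr_sf_s$. The equality $\Lambda_\lambda=\cB$ says that the $r_s$ generate $k[Q]$ as a right ideal. Since $k[Q]$ is a local ring, one of them is a unit. As $W_v$ is a $k[Q]$-module, the map $f\mapsto\Phi_{\lambda,f}$ sends $W_v^{\oplus m}$ onto $W_v$. By (\ref{eq:values}), the codimension of $W_v^{\oplus m}$ is at least $c$. It is therefore enough to show that the differentials $(d\Phi)_v$, for $\Phi\in W_v$, span a space of dimension at least $N-1$. We do this by finding, for each $w\in V$ outside $kv$, some $\Phi\in W_v$ with $(d\Phi)_v(w)\ne0$.

The equality $F_v=\cA$ says that the vectors $\gamma^{-1}v$, for $\gamma\in G$, are linearly independent. Choose disjoint sets $T_1$ and $T_2$ of representatives for the non-trivial cosets of $C$ in $G$. Let $E_i$ be the span of $v$ and the $\gamma^{-1}v$ with $\gamma\in T_i$. Then $E_1\cap E_2=kv$, so we may suppose that $w\notin E_1$. The vectors $av$ with $1\ne a\in C$ also lie outside $E_1$. Since $k$ is infinite, there is a linear form $l$ which vanishes on $E_1$ and is non-zero at $w$ and at all these $av$.

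Take $\Phi=\Nm(l)$. The form $l$ vanishes at some vector in each $C$-orbit contained in $Gv$, so $\Phi\in W_v$. Finally,
$$(d\Phi)_v(w)=l(w)\prod_{1\ne a\in C}l(av)\ne0.\qedhere$$
\end{proof}

We can now finish the proof of Proposition \ref{prop:wild}. We first deal with fixed points. Every non-trivial subgroup of $G$ contains $C$, and the fixed points of $C$ in $\PP(V)$ are the points of $\PP(V^C)$. The condition
\begin{equation}
\label{eq:free}
X_f\cap\PP(V^C)=\emptyset
\end{equation}
is open on $W^{\oplus m}$, because $\PP(V^C)$ is proper. It holds when $f_s=\Nm(l_s)$ for all $s$, since (\ref{eq:norm}) then gives $e_v(f_s)=v_s^p$ for $v\in V^C$. So (\ref{eq:free}) holds for general $f$, and $G$ then acts freely on $X_f$.

We turn to smoothness. For integers $i$ and $j$, let $\Sigma_{i,j}$ be the set of pairs $([v],[\lambda])\in\PP(V)\times\PP(\cB^{\oplus m})$ with $v\notin V^C$, $\dim F_v=i$ and $\dim\Lambda_\lambda=j$. These sets are locally closed, being defined by rank conditions, and only finitely many are non-empty. We claim that
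\begin{equation}
\label{eq:count}
\mathrm{codim}\,Z(v,\lambda)>\dim\Sigma_{i,j}\qquad\text{for all }([v],[\lambda])\in\Sigma_{i,j}.
\end{equation}

If $(i,j)=(|G|,|Q|)$, this follows from Lemma \ref{lem:exact}, because $\dim\Sigma_{i,j}\le N+c-2$. In all other cases, Lemmas \ref{lem:product} and \ref{lem:rough} give
$$\mathrm{codim}\,Z(v,\lambda)\ge m(i+j+1)-|G|^2.$$
On the other hand, the $m$ components of $v$ lie in a subspace of $\cA$ of dimension $i$, and those of $\lambda$ lie in a subspace of $\cB$ of dimension $j$. The two Grassmannians which parametrize such subspaces each have dimension at most $|G|^2/4$. Thus
$$\dim\Sigma_{i,j}\le m(i+j)+|G|^2.$$
Since $m>2|G|^2$, this proves (\ref{eq:count}).

By (\ref{eq:count}), the set of triples $([v],[\lambda],f)$ with $([v],[\lambda])\in\Sigma_{i,j}$ and $f\in Z(v,\lambda)$ has dimension less than $\dim W^{\oplus m}$. It therefore does not dominate $W^{\oplus m}$. So for general $f$, the Jacobian matrix of the $c$ equations has rank $c$ at every point of $X_f$ outside $\PP(V^C)$. Together with (\ref{eq:free}), this shows that $X_f$ is a smooth complete intersection of $c$ hypersurfaces of degree $p$ on which $G$ acts freely. \qed

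\section{Examples}
\label{s:examples}

We end by showing how large the class of groups in Theorem \ref{thm:main}(a) is. The group theoretic step in the next proof is the mod $\ell$ form of the classical fact that $F/[R,R]$ is torsion free for a normal subgroup $R$ of a free group $F$. Auslander and Kuranishi \cite{AK} used that fact to construct flat manifolds with prescribed holonomy.

\begin{thm}
\label{thm:quotient}
Let $\ell$ be a prime and let $P$ be a finite $\ell$-group. For some $n\ge 3$, there is a complex projective $n$-fold with holonomy $\SU(n)$ whose fundamental group is a finite $\ell$-group having $P$ as a quotient.
\end{thm}

\begin{proof}
Write $P=F/R$, where $F$ is a non-trivial free group of finite rank. Put $R'=R^\ell[R,R]$ and $G=F/R'$. Then $G$ is a non-trivial finite $\ell$-group which maps onto $P$. By Corollary \ref{cor:complex}, it suffices to show that all its elements of order $\ell$ lie in the abelian subgroup $R/R'$.

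Let $x\in F$ satisfy $x\notin R$ and $x^\ell\in R$. The group $F_1=\langle x,R\rangle$ is free, so the surjection $F_1\to F_1/R\cong\Z/\ell$ lifts to a homomorphism $\psi:F_1\to\Z/\ell^2$. We have $\psi(R)\subset\ell\Z/\ell^2\Z$, and therefore $\psi(R')=0$. But $\psi(x)$ generates $\Z/\ell^2$, so $\psi(x^\ell)\ne0$. Hence $x^\ell\notin R'$.
\end{proof}

Since finite $\ell$-groups can have any derived length, we obtain the following.

\begin{cor}
\label{cor:derived}
For each prime $\ell$, there are $\ell$-groups of arbitrarily large derived length which are fundamental groups of complex projective manifolds with holonomy $\SU(n)$.
\end{cor}

\begin{Example}
\label{ex:abelian}
Every non-trivial finite abelian $\ell$-group satisfies Theorem \ref{thm:main}(a) when $\ell\ne p$. For $G=(\Z/\ell)^r$ and $m=1$, the matrix in (\ref{eq:fermat}) can be taken to be a Vandermonde matrix. Choose distinct scalars $t_\chi$ indexed by the characters of $G$. Then $G$ acts freely on the smooth variety
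$$\sum_\chi t_\chi^{\,j}\,x_\chi^\ell=0\qquad(0\le j<\ell^{r-1})$$
in $\PP^{\ell^r-1}$. By contrast, when $r\ge2$ this group acts freely on no Calabi--Yau variety of characteristic $\ell$.
\end{Example}

\begin{Example}
\label{ex:cube}
Consider the two non-abelian groups of order $\ell^3$, with $\ell\ne p$. If $\ell$ is odd, the one of exponent $\ell^2$ satisfies Theorem \ref{thm:main}(a), and the one of exponent $\ell$ does not. If $\ell=2$, the quaternion group satisfies it and the dihedral group does not. For the quaternion group, Proposition \ref{prop:tame} with $m=1$ gives four quadrics in $\PP^7$, as in \cite{BeaQ}. The non-trivial groups which act freely on a variety satisfying Hypothesis \ref{hyp:ci} in every characteristic are exactly the cyclic groups of prime power order and the generalized quaternion $2$-groups.
\end{Example}

\begin{Example}
\label{ex:limits}
Some lower bound on the dimension is needed in Theorem \ref{thm:main}, since every finite cyclic group acts freely by translations on a complex plane cubic. The ambient space matters as well. The group $\Z/10$ acts freely on a complex Calabi--Yau threefold which is a complete intersection in a product of projective spaces \cite{Braun}. So condition (a) of Theorem \ref{thm:main} does not describe the groups acting freely on arbitrary complex Calabi--Yau manifolds, and that classification remains open.
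\end{Example}

\end{document}
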